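\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Constant-depth Sachdev-Ye-Kitaev circuits with a provable random-matrix ramp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Sachdev-Ye-Kitaev (SYK) model has random-matrix spectral correlations set by the number $k$ of Majorana fermions modulo eight. Floquet circuits of braids and four-body charging gates have been found numerically to share this feature, at a depth expected to grow as $\log^3k$. Here we construct such circuits with only two charging layers per period, independently of $k$, and prove that they have the SYK ramp in all eight symmetry classes. We obtain their large-$k$ spectral form factors explicitly, up to times proportional to $\log k$. The result needs neither dual-unitary gates nor a large local dimension, and holds for any fixed interaction strength. We also derive the ramp in fermionic correlation functions and the exact Lyapunov exponent.
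\end{abstract}

\maketitle

The Sachdev-Ye-Kitaev (SYK) model~\cite{SYK} links many-body chaos to the eightfold classification of interacting Majorana fermions~\cite{FK,YLX}. Its spectral form factor shows a linear ramp, whose slope and dependence on fermion parity follow the number $k$ of Majoranas modulo eight~\cite{Cotler}. Behrends and B\'eri proposed to realize this physics with Majorana zero modes, by alternating braids with layers of four-body charging gates~\cite{BB}. Their Floquet operator has $2n-1$ layers. They observed the ramp numerically for $n\gtrsim10$ at $k=18,19$, and expected $n\sim\log^3k$ to suffice in general. Charging gates are the unprotected part of this scheme, so it matters how few of them can produce the ramp.

A ramp is, however, hard to prove. For the SYK model and its sparse versions, the evidence comes from saddle points and numerics~\cite{SSS,sparse}. Derivations for Floquet systems use an infinite local dimension~\cite{Chan} or a random-phase approximation~\cite{RPA}. Unitary designs imply a ramp, but at a depth that grows with system size~\cite{designs}. At constant depth and fixed local dimension, the closest rigorous results are those of Bertini, Kos, and Prosen~\cite{BKP} (see Ref.~\cite{Ippoliti} for a static Hamiltonian). They require gates tuned to be dual unitary, and stability under detuning remains a hypothesis~\cite{Riddell}.

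In this work, we prove that two charging layers per period suffice, in all eight classes and without tuning the couplings. The new ingredient is a \emph{net braid}: in Ref.~\cite{BB} the braids cancel over a period, whereas ours leave a random permutation of the Majoranas. We choose this permutation to be compatible with the antiunitary SYK symmetries. To our knowledge, this gives the first proof of a ramp in a constant-depth circuit with fixed local dimension and untuned gates.

We also obtain the fermionic correlation functions of Ref.~\cite{BB}, summed over monomials, and the growth rate of out-of-time-ordered correlators (OTOCs). Our approach draws on several earlier ideas. Shuffles have been used for fast scrambling~\cite{shuffle}, permutation symmetry has been used to study circuit moments through product states~\cite{BV}, and averages over random graphs have long been written as finite-dimensional integrals~\cite{Bachas}. Our saddle points are the familiar pairings of forward and backward histories~\cite{SSS,Chan,Garratt}. What the net braid adds is a global bound on the integrand, which shows that no other configuration contributes.

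Our model has $k=8r+\nu$ Majoranas, with $0\le\nu\le7$ and $\{\gamma_i,\gamma_j\}=2\delta_{ij}$. The charging layer acts on $N=\lfloor k/4\rfloor$ fixed islands,
\begin{equation}
f=\prod_{i=1}^{N}e^{iJ_i\Gamma_i},\qquad \Gamma_i=\gamma_{4i-3}\gamma_{4i-2}\gamma_{4i-1}\gamma_{4i}.
\end{equation}
The $J_i$ are independent, with a common even, bounded, compactly supported density that does not depend on $k$. A centered box distribution of any width is allowed. All constants below depend only on this density.

To define the braids, we omit the indices $1,\ldots,\nu$, put the other $8r$ in a uniformly random order $\pi$, and draw independent uniform signs $s_i$. We set
\begin{equation}
\begin{gathered}
\eta_l=\frac{s_{\pi(2l-1)}\gamma_{\pi(2l-1)}+s_{\pi(2l)}\gamma_{\pi(2l)}}{\sqrt2},\qquad
Y_b=\eta_{4b-3}\eta_{4b-2}\eta_{4b-1}\eta_{4b},\\
X=\prod_{b=1}^rY_b,\qquad W=\prod_{b=1}^re^{i\pi Y_b/4}.
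\end{gathered}
\end{equation}
Then $X=X^\dagger=X^{-1}$ exchanges the Majoranas of each pair up to sign, and $W^2=i^rX$. We draw $X'$ and $W'$ independently in the same way, omitting the indices $9,\ldots,8+\nu$ instead. The Floquet operator has two equivalent forms,
\begin{equation}
\mathcal G=XfX'f,\qquad \mathcal F=WfW'^2fW=(-1)^rW^\dagger\mathcal GW.
\label{eq:model}
\end{equation}

The form $\mathcal G$ is the one to implement. Each $\eta_l$ equals $\pm\gamma_ie^{\pm\pi\gamma_i\gamma_j/4}$, so $X$ consists of $4r$ exchanges and $2r$ double braids. A period thus takes two rearrangements of the Majoranas and at most $k/2$ analog gates, compared with order $k\log^3k$ analog gates at the depth suggested in Ref.~\cite{BB}. The basis change $W$ is not needed for spectral properties.

The form $\mathcal F$ displays the symmetries. It is a five-layer palindrome of four-body gates, like the $n=3$ circuit of Ref.~\cite{BB}, except that its outer and central gates act on rotated Majoranas. The rotation matters: that circuit has at most $3k/4$ distinct quartets, and hence at least $2^{k/4}$ conserved monomials.

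Every layer conserves fermion parity and is inverted by any antiunitary $T$ that fixes $\gamma_1,\ldots,\gamma_k$. Hence $\mathcal F$ has parity blocks $\mathcal F^{(\pm)}$ and satisfies $T\mathcal FT^{-1}=\mathcal F^\dagger$, as SYK evolution does. (For odd $k$, parity includes one decoupled extra Majorana.) We use the standard classification~\cite{FK,YLX}. A parity-preserving $T$ exists with $T^2=1$ for $k\bmod8=0,1,7$ and with $T^2=-1$ for $3,4,5$, while none exists for $2,6$. These are the orthogonal, symplectic, and unitary classes. Unless $4$ divides $k$, there is a parity-reversing $T$, which makes the two blocks isospectral.

We can now state our main result. It concerns the ensemble-averaged form factors
\begin{equation}
K_{pp'}(m)=\E\left[\Tr(\mathcal F^{(p)})^m\,\Tr(\mathcal F^{(p')})^{-m}\right],
\end{equation}
which are the same for $\mathcal G$. As $k\to\infty$, uniformly for $1\le m\le\frac1{100}\log_2k$,
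\begin{equation}
(K_{++},K_{+-})=m\times\left\{
\begin{array}{ll}
(Z_++Z_-,\;Z_+-Z_-)&k\bmod8=0,4\\
(Z_+,\;Z_+)&k\bmod8=2,6\\
(2Z_+,\;2Z_+)&k\text{ odd}
\end{array}\right\}+O(mk^{-1/5}).
\label{eq:main}
\end{equation}
The factors $Z_\zeta$, $\zeta=\pm1$, do not depend on $k$. They are
\begin{equation}
\ln Z_\zeta(m)=\sum_{j=1}^\infty\frac1{2j}\left\{\E\left[1-(-\zeta)^{j/\ell}\,w_j^{m/\ell}\right]^{2\ell}-1\right\},\qquad \ell=\gcd(j,m),
\label{eq:Z}
\end{equation}
where $w_j=s\prod_{i=1}^{2j}\cos2J_i$ with an independent uniform sign $s$. Moreover,
\begin{equation}
Z_\zeta(m)=1+O(1/m).
\label{eq:Zlimit}
\end{equation}

With $Z_\pm=1$, Eq.~\eqref{eq:main} is the random-matrix prediction for the SYK classes. In the limit of large dimension, the circular ensembles give $m$ (unitary), $2m$ (orthogonal), and $4\times m/2$ (symplectic, counting both Kramers partners)~\cite{Haake}, and the two blocks are either independent or isospectral. Our circuits follow these ramps up to an additive $O(1)$. They therefore reach any fixed relative accuracy after a number of periods independent of $k$.

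Equation~\eqref{eq:Z} has a simple interpretation, which the proof does not use. A Majorana passes a gate unchanged with amplitude $\cos2J$. Without a net braid, each of the $k$ Majoranas can return to itself in this way. With a net braid, it must lie on a short cycle formed by the pairs of $X$ and $X'$. The mean number of such cycles with $2j$ Majoranas tends to $1/2j$.

We next relate $K_{pp'}$ to correlation functions. Let $\Upsilon_a$ be the $2^k$ Hermitian Majorana monomials, with degrees $q_a$, and let $C_{aa}(m)=\langle\mathcal F^{-m}\Upsilon_a\mathcal F^m\Upsilon_a\rangle$, as in Ref.~\cite{BB}. Conjugation by $\gamma_j$ only flips the signs of $s_j$, $s'_j$, and at most one coupling, so it preserves our ensemble. The averaged operator in $C_{aa}$ is therefore a scalar, and any state may be replaced by the normalized trace $\tau$. The same invariance gives $K_{--}=K_{++}$ and $K_{-+}=K_{+-}$. Writing $\Ad U$ for the map $A\mapsto UAU^\dagger$ on the span of the monomials, and $q$ for the degree, we define
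\begin{equation}
\mathcal K_\zeta(m)=\sum_a\zeta^{q_a}\,\E C_{aa}(m)=\E\Tr\left[\zeta^q\Ad\mathcal G^m\right].
\end{equation}
For even $k$, the even (odd) monomials span the parity-preserving (parity-reversing) operators, so $\mathcal K_\pm=2K_{++}\pm2K_{+-}$. For odd $k$, including the extra Majorana doubles the trace, so $2\mathcal K_+=4K_{++}$. Unless $4$ divides $k$, we have $K_{+-}=K_{++}$ and $\mathcal K_-=0$. (For odd $k$, the latter follows by multiplying each monomial by the central element $\gamma_1\cdots\gamma_k$.) Equation~\eqref{eq:main} thus reduces to
\begin{equation}
\mathcal K_\zeta(m)=4m\left[Z_\zeta(m)+O(k^{-1/5})\right]\qquad\text{if $\zeta=+1$ or $4\mid k$.}
\label{eq:goal}
\end{equation}
To prove this, we write $\mathcal K_\zeta$ as an integral, locate all maxima of the modulus of the integrand, show that they contribute equally, and evaluate one of them.

We begin by folding the trace. With inner product $\tau(A^\dagger B)$, the monomials span the Fock space of $2k$ Majoranas,
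\begin{equation}
\gamma_i^+A=\gamma_iA,\qquad\gamma_i^-A=i(-1)^{|A|}A\gamma_i,
\end{equation}
where $|A|$ is the degree of $A$. In these terms, $\Ad X=X^+X^-$ and $\Ad f=\prod_ie^{iJ_i(\Gamma_i^+-\Gamma_i^-)}$. We take $2m$ copies of this space, one for each charging layer. Each line $i$ then carries $4m$ Majoranas $\gamma^\alpha$, where $\alpha=(t,\epsilon)$, $t=1,\ldots,2m$, and $\epsilon=\pm$.

Let $e_t$ be the basis of $\mathbb R^{2m}$, set $e_{2m+1}=-\zeta e_1$, and extend $\gamma^\epsilon(e_t)=\gamma^{t,\epsilon}$ linearly. Let $I_R$ send $e_t\mapsto e_{t+1}\mapsto-e_t$ for odd $t$, and let $I_L$ do so for even $t$. We define states of one line by requiring, for all $e$,
\begin{equation}
\gamma^\epsilon(I_Le)\ket L=i\epsilon\gamma^\epsilon(e)\ket L,\qquad
\gamma^\epsilon(I_Re)\ket R=i\epsilon\gamma^\epsilon(e)\ket R,\qquad
\gamma^-(e)\ket{\sigma_g}=i\gamma^+(ge)\ket{\sigma_g}.
\label{eq:states}
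\end{equation}
Here $g$ is any signed permutation of the $e_t$, and $\sigma_g$ has unit norm. The state $\sigma=\sigma_1$ represents the identity operator in every copy. In $L$ and $R$, the odd copies are maximally mixed, and paired copies have equal values of $-i\gamma^{t,+}\gamma^{t,-}$. The state $\sigma$ therefore has probability $2^{-m}$ in each. We normalize by $\langle\sigma|L\rangle=\langle\sigma|R\rangle=1$, so that $\|L\|=\|R\|=2^{m/2}$.

For even operators $O_t$ acting on the respective copies,
\begin{equation}
\bra L^{\otimes k}\prod_{t=1}^{2m}O_t\,\ket R^{\otimes k}=\Tr\left[\zeta^qO_1O_2^{\top}O_3\cdots O_{2m}^{\top}\right],
\label{eq:fold}
\end{equation}
where the linear map $\top$ reverses products and sends $\gamma^\epsilon\to\epsilon\gamma^\epsilon$. Indeed, Eq.~\eqref{eq:states} turns an even operator on one copy into its transpose on the paired copy, so all the $O_t$ can be collected on copy $1$. This leaves a linear functional $\varphi$ on that copy. Carrying a single Majorana around all copies gives $\varphi(\gamma x)=\zeta\varphi(x\gamma)$ for odd $x$: the Majorana passes $x$ a total of $2m-1$ times and collects the factor $-\zeta(i\epsilon)^m(-i\epsilon)^m$. Thus $\varphi$ vanishes on all even monomials except $1$ (for $\zeta=+1$) or the top one (for $\zeta=-1$). It is therefore proportional to $\Tr[\zeta^q\,\cdot\,]$. Taking every $O_t$ to be the projector onto the identity operator shows that the constant is $1$.

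Since $(\Ad f)^\top=\Ad f$, we obtain $\mathcal K_\zeta$ by choosing $O_t=\Ad(XfX')$ for odd $t$ and $O_t=\Ad f$ for even $t$. All copies of $X$ now act on the bra and all copies of $X'$ on the ket, so $X$, $f$, and $X'$ can be averaged separately.

Let $V$ be the parity sector of one line that contains $\sigma$, $L$, and $R$. Its dimension is $d=2^{2m-1}$. Products of operators that are even on each line act on $V^{\otimes k}$ as ordinary tensor products. Averaging the coupling of one island gives
\begin{equation}
\Pi=\E\cos(JH),\qquad H=\sum_\alpha\epsilon_\alpha\Gamma^\alpha,\qquad
H^2=\sum_{\alpha,\beta}\epsilon_\alpha\epsilon_\beta\,(\gamma^\alpha\gamma^\beta)^{\otimes4}.
\label{eq:Pi}
\end{equation}
Thus $\Pi$ is a Hermitian contraction on $V^{\otimes4}$.

To average $X$, we regroup its $2m$ copies by pairs of lines. This produces no sign, because each $Y_b$ has four factors. For a pair $(i,j)$, averaging the signs gives
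\begin{equation}
\E\prod_{\alpha:\,t\text{ odd}}\eta^\alpha=i^m2^{-m}\sum_{|S|\text{ even}}Q_i(\gamma_i^S)^\dagger\gamma_j^S,\qquad
Q=\prod_{t\text{ odd}}(-i\gamma^{t,+}\gamma^{t,-}).
\end{equation}
Here $S$ runs over subsets of the $\alpha$ with odd $t$, and $\gamma^S$ is the ordered product. The phases $i^m$ cancel among the $4r$ pairs. The vectors $2^{-m/2}\gamma^S\ket L$ form an orthonormal basis of $V$. Each pair is therefore left in the state $\sum_\psi\Theta_L\psi\otimes\psi$, with $\psi$ running over any orthonormal basis. The antilinear map $\Theta_L$ is defined by $\Theta_Lx\ket L=Qx^\dagger\ket L$, for operators $x$ on the odd copies.

On $V$, the map $\Theta_L$ is an antiunitary involution. It fixes $\sigma$, because $Q\sigma=\sigma$ and $\sigma=x\ket L$ for a Hermitian projector $x$. Applying Eq.~\eqref{eq:states} to $e=e_t$, for either parity of $t$, gives
$\Theta_L\gamma^\epsilon(e)x\ket L=-i\epsilon(-1)^{|x|}\gamma^\epsilon(I_Le)\Theta_Lx\ket L$. Hence, on $V$,
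\begin{equation}
\Theta_L\,\gamma^\epsilon(e)\gamma^{\epsilon'}(e')\,\Theta_L=\epsilon\epsilon'\,\gamma^\epsilon(I_Le)\gamma^{\epsilon'}(I_Le'),\qquad
\Theta_L\sigma_g\propto\sigma_{I_LgI_L^{-1}}.
\label{eq:Theta}
\end{equation}
The same statements hold for $X'$, with $R$ in place of $L$.

Let $V_L$ and $V_R$ be the real $d$-dimensional spaces fixed by $\Theta_L$ and $\Theta_R$. The pair state is the second moment of a standard Gaussian vector in $V_L$. By Wick's theorem, its average over pairings is the $8r$th moment divided by $(8r-1)!!$. Performing the radial integrals, we obtain the exact formula
\begin{equation}
\mathcal K_\zeta=\omega^2\int du\,dv\;\Phi(u,v),\qquad
\Phi=b(u,v)\,p(u,v)^{N-4},\qquad
p(u,v)=\bra{u^{\otimes4}}\Pi\ket{v^{\otimes4}}.
\label{eq:integral}
\end{equation}
The integral is over the unit spheres of $V_L$ and $V_R$ with surface measure, and
\begin{equation}
\omega=\frac{\Gamma(4r+d/2)}{2\pi^{(d-1)/2}\,\Gamma(4r+1/2)},\qquad
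\omega^2=\frac14\left(\frac{4r}\pi\right)^{d-1}\left[1+O(d^2/k)\right],
\label{eq:omega}
\end{equation}
with $\Gamma(\cdot)$ the gamma function. The factor $b$ is the matrix element for the first four islands and the $k-4N$ idle lines. In it, $L$ replaces $u$ on lines $1,\ldots,\nu$, and $R$ replaces $v$ on lines $9,\ldots,8+\nu$. It is a polynomial of bounded degree with $|b|\le2^{7m}$. Since $\Pi\sigma^{\otimes4}=\sigma^{\otimes4}$ and no island contains both $L$ and $R$, we have $b(\sigma,\sigma)=1$. The whole integrand $\Phi$ is homogeneous of degree $8r$ in each argument.

We now locate the maxima. The integrand is complex, but $|p|\le1$ everywhere, whatever the distribution of couplings. For a unit vector $v\in V$, let $M_{\alpha\beta}=\bra vi\gamma^\alpha\gamma^\beta\ket v$ for $\alpha\ne\beta$. Equation~\eqref{eq:Pi} gives
\begin{equation}
\bra{v^{\otimes4}}H^2\ket{v^{\otimes4}}=\sum_\alpha h_\alpha,\qquad
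h_\alpha=1+\sum_{\beta\ne\alpha}\epsilon_\alpha\epsilon_\beta M_{\alpha\beta}^4
\ge1-\max_{\beta:\,\epsilon_\beta=-\epsilon_\alpha}M_{\alpha\beta}^2\ge0.
\label{eq:rigid}
\end{equation}
We used $\sum_\beta M_{\alpha\beta}^2\le1$, which holds because the operators $i\gamma^\alpha\gamma^\beta$ with fixed $\alpha$ anticommute. Every $\sigma_g$ has $h_\alpha=0$, so $\Pi$ fixes $\sigma_g^{\otimes4}$. Conversely, suppose that $\sum_\alpha h_\alpha<1/2$. Then each $\alpha$ has a unique partner $\beta$ with $M_{\alpha\beta}^2>1/2$, and this partner has opposite $\epsilon$. The partners and the signs of $M_{\alpha\beta}$ define a state $\sigma_g$. A union bound over its $2m$ commuting pair projectors yields
\begin{equation}
1-|\langle\sigma_g|v\rangle|^2\le\sum_{\rm pairs}\frac{1-|M_{\alpha\beta}|}2\le\frac14\sum_\alpha h_\alpha.
\label{eq:union}
\end{equation}

The eigenvalues of $H$ are even integers of modulus at most $4m$. Since $J$ has a density, $\sup_{j\ge1}|\E\cos2jJ|<1$. It follows that $1-\|\Pi v^{\otimes4}\|^2\ge c\,m^{-2}\sum_\alpha h_\alpha$, where $c$ denotes a positive constant that may change between occurrences.

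Suppose now that $|p(u,v)|=1-\xi$, with $m^2\xi$ below a small constant. By Eq.~\eqref{eq:union}, $u$ and $v$ lie within $O(m\sqrt\xi)$ of pairing states $\sigma_{g'}$ and $\sigma_g$, up to phases. Distinct pairing states have squared overlap at most $1/2$, because some defining bilinear of one has expectation $0$ or $-1$ in the other. As $p(\sigma_{g'},\sigma_g)=\langle\sigma_{g'}|\sigma_g\rangle^4$, we must have $g'=g$. The same separation, with $\Theta_Lu=u$, $\Theta_Rv=v$, and Eq.~\eqref{eq:Theta}, forces $g$ into the group $G$ of signed permutations that commute with $I_L$ and $I_R$. Reality also fixes the phases of $u$ and $v$ up to sign, to accuracy $O(m\sqrt\xi)$. There are thus four candidate maxima for each $g\in G$. If $\Delta$ is the distance from $(u,v)$ to the nearest one, then
\begin{equation}
|p(u,v)|\le1-c\,\Delta^2/m^2.
\label{eq:gap}
\end{equation}
This also holds when $m^2\xi$ is not small, because $\Delta$ is bounded.

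To count the maxima, note that $I_L^2=I_R^2=-1$. The product $I_RI_L$ shifts even $t$ by $2$ and odd $t$ by $-2$, and $(I_RI_L)^m=-\zeta$. The group generated by $I_L$ and $I_R$ therefore has at most $4m$ elements. It acts transitively, and hence regularly, on the $4m$ vectors $\pm e_t$. The centralizer of a regular permutation group is isomorphic to that group. So $|G|=4m$, and $G$ is generated by elements of order four. In particular, the fourth power of every one-dimensional character of $G$ is trivial.

The maxima are related by symmetry. For $g\in G$, let the unitary $U_g$ implement $\gamma^+(e)\to\gamma^+(ge)$ and fix every $\gamma^-$. It preserves the conditions defining $L$ and $R$. Choosing $U_gL=L$ makes $U_g$ a representation on $V$, and then $U_gR=\chi(g)R$ for a character $\chi$. Since bilinears act irreducibly on $V$, Eq.~\eqref{eq:Theta} gives $U_g\Theta_{L,R}U_g^{-1}=\beta_{L,R}(g)\Theta_{L,R}$, with characters $\beta_{L,R}$. Hence $\beta_L^{-1/2}U_g$ and $\beta_R^{-1/2}U_g$ are orthogonal maps of $V_L$ and $V_R$ that take $\sigma$ to multiples of $\sigma_g$. By Eq.~\eqref{eq:Pi}, $U_g^{\otimes4}$ commutes with $\Pi$, so
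\begin{equation}
\Phi\big(\beta_L^{-1/2}U_gu,\;\beta_R^{-1/2}U_gv\big)=(\beta_L/\beta_R)^{4r}\chi^{-\nu}\,\Phi(u,v)=\chi^{-\nu}\,\Phi(u,v).
\end{equation}
If $4\mid k$, then $\chi^\nu=1$. If $\zeta=+1$, then Eq.~\eqref{eq:fold} for one line gives $\langle L|R\rangle=2\ne0$, which forces $\chi=1$. In both cases of Eq.~\eqref{eq:goal}, all $16m$ maxima therefore contribute equally.

It remains to integrate near $(\sigma,\sigma)$. We set $u=(\sigma+x)/\sqrt{1+|x|^2}$ and $v=(\sigma+y)/\sqrt{1+|y|^2}$, with $x\in V_L$ and $y\in V_R$ orthogonal to $\sigma$. The measure is $du=(1+|x|^2)^{-d/2}dx$, and likewise for $v$. A basis of $\sigma^\perp\subset V$ is $\ket S=\prod_{t\in S}\gamma^{t,+}\ket\sigma$, where $S$ is now a nonempty even subset of $\{1,\ldots,2m\}$. On each copy, a gate leaves a single Majorana unchanged with amplitude $\cos2J$, and otherwise replaces it by the other three on its island. Between states with one excited line, $\Pi$ is therefore diagonal, and
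\begin{equation}
p(\sigma+x,\sigma+y)=1+4\bra xD\ket y+O(|z|^3),\qquad
D\ket S=\mu_{|S|}\ket S,\qquad \mu_q=\E|\cos2J|^q.
\end{equation}
Here $z=(x,y)\in\mathbb R^{2d-2}$ denotes coordinates in real orthonormal bases. The remainder is uniform in $d$, also for complex $z$ with $|z|\le1$, since $\|\Pi\|\le1$. Let $B$ be the matrix of $D$ between the two real bases, so that $\|B\|=\mu_2<1$. The integrand, including the measure, becomes
\begin{equation}
e^{-4r\,z^{\mathsf T}\Lambda z}\,\phi(z),\qquad
\Lambda=\begin{pmatrix}1&-B\\-B^{\mathsf T}&1\end{pmatrix},\qquad\phi(0)=1.
\end{equation}
Replacing $\phi$ by $1$, integrating over all $z$, and using Eq.~\eqref{eq:omega} gives $\frac14\det(1-B^{\mathsf T}B)^{-1/2}$ for each maximum.

The dimension of this integral may grow with $k$, so we bound the errors explicitly. In our time window, $d\le k^{1/50}$ and $2^{7m}\le k^{7/100}$. Set $\rho=k^{-2/5}$. By Eq.~\eqref{eq:gap}, the region outside $|z|\le\rho/2$ and its symmetry images contributes $O(k^{d+1}e^{-ck\rho^2/m^2})$. On the complex ball $|z|\le\rho$, the function $\phi$ is holomorphic and
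\begin{equation}
|\phi-1|\le\delta=O(k\rho^3+d\rho^2+2^{7m}\rho)=O(k^{-1/5}).
\end{equation}
By Cauchy's estimate, its homogeneous Taylor term of degree $j\ge1$ is at most $\delta(|z|/\rho)^j$ for every complex $z$. Truncating at $j_0=\lfloor k^{1/10}\rfloor$ changes the result by $O(k^d2^{-j_0})$. For real $|z|>\rho/2$, the truncated polynomial is at most $(j_0+1)e^{2j_0|z|^2/\rho^2}$, while the Gaussian is at most $e^{-4r(1-\mu_2)|z|^2}$ in modulus. Since $j_0/\rho^2=o(k)$, extending the integral to all $z$ costs $O(k^{d+1}e^{-ck\rho^2})$. These three errors decay faster than any power of $k$.

By Wick's theorem, the normalized Gaussian integral of a polynomial equals its expectation at $z=(8r\Lambda)^{-1/2}z_0$, with $z_0$ a standard real Gaussian vector. We have $\|\Lambda^{-1/2}\|\le(1-\mu_2)^{-1/2}$ and $\E|z_0|^j\le(2d+j)^{j/2}$. For large $k$, the Taylor term of degree $j\le j_0$ thus gives a relative correction of at most
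\begin{equation}
\delta\left[\frac{2d+j}{8r\rho^2(1-\mu_2)}\right]^{j/2}\le2^{-j}\delta.
\end{equation}
The total relative error is $O(k^{-1/5})$.

We now evaluate the determinant. Because the bases are real, $B^{\mathsf T}B$ represents $\Theta_RD\Theta_LD$. By Eq.~\eqref{eq:Theta}, both antiunitaries preserve $|S|$ and hence commute with $D$. Their product acts on the states $\ket S$ as the exterior power of $I_RI_L$. Moreover, $\E w_j^{|S|}$ equals $\mu_{|S|}^{2j}$ for even $|S|$ and vanishes for odd $|S|$. Therefore
\begin{equation}
\Tr(B^{\mathsf T}B)^j=\E\det\left[1+w_j(I_RI_L)^j\right]-1.
\end{equation}
The signed permutation $(I_RI_L)^j$ has $2\ell$ cycles, each of length $m/\ell$ and sign $(-\zeta)^{j/\ell}$. Each contributes a factor $1-(-\zeta)^{j/\ell}(-w_j)^{m/\ell}$. Using the symmetry $w_j\to-w_j$ and expanding $-\frac12\Tr\ln(1-B^{\mathsf T}B)$, we find $\det(1-B^{\mathsf T}B)^{-1/2}=Z_\zeta(m)$, as given in Eq.~\eqref{eq:Z}.

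Finally, the $j$th term of Eq.~\eqref{eq:Z} is bounded in modulus by $\sum_{l\ge1}\binom{2j}{l}\mu_{l\lceil m/j\rceil}^{2j}$. Our assumptions on the density give $\mu_1<1$ and $\mu_q=O(q^{-1/2})$. Choose $l_0$ with $\mu_{l_0}\le1/4$. The sum over $l$ is then at most $(2j+1)^{l_0}\mu_1^{2j}+4^{-j}$, which decays exponentially in $j$, uniformly in $m$. It is also at most $(2\mu_{\lceil m/j\rceil})^{2j}\le(c'j/m)^j$ for a constant $c'$. Using the second bound for $j\le m/2c'$ and the first otherwise gives $\ln Z_\zeta=O(1/m)$. This proves Eq.~\eqref{eq:Zlimit} and completes the proof of Eqs.~\eqref{eq:goal} and \eqref{eq:main}.

The same result determines the odd correlation functions, including the alternation with $q_a\bmod4$ seen in Ref.~\cite{BB}. Let $\mathcal R$ be the linear map that reverses products of Majoranas, so that $\mathcal R\Upsilon_a=(-1)^{q_a(q_a-1)/2}\Upsilon_a$. It fixes every layer of $\mathcal F$. Hence $\mathcal F^m=U\mathcal R(U)$, where $U$ is the first half of the palindrome. Since $\mathcal R\Ad U=[\Ad\mathcal R(U)]^{-1}\mathcal R$, the map $\mathcal R\Ad\mathcal F^m$ is conjugate to $\mathcal R$ on the odd monomials. Its trace there is $\mathrm{Im}(1+i)^k$. In our time window, and when $4\nmid k$, we thus have
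\begin{equation}
\sum_{a:\;q_a\equiv\pm1\ ({\rm mod}\ 4)}\E C_{aa}(m)=\pm2^{k/2-1}\sin\frac{\pi k}4+mZ_+(m)+O(mk^{-1/5}).
\end{equation}
When $4\mid k$, both sums are $O(1)$ and there is no ramp. The difference of the two sums is exactly $2^{k/2}\sin(\pi k/4)$ at all times. Their total is the same for $\mathcal G$, to which the measurement protocol of Ref.~\cite{BB} applies unchanged. The ramp signal per monomial is exponentially small, as in the SYK model.

The net braid also makes the early OTOC solvable, through the branching picture of operator growth~\cite{RSS}. Let $\gamma_i(m)=\mathcal G^{-m}\gamma_i\mathcal G^m=\sum_ac_a\Upsilon_a$ and $F_{ij}=\tau[\gamma_i(m)\gamma_j\gamma_i(m)\gamma_j]$. Then $\frac12\sum_j(1+F_{ij})=\sum_aq_a|c_a|^2$ is the mean operator size. Choose $i$ uniformly and reveal the pairings along its causal cone, which contains $O(16^m)$ lines. Except with probability $O(256^m/k)$, every line that a braid moves enters a different, previously unvisited island. On this event, which is independent of the couplings, different branches give different monomials. Each Majorana then becomes three with weight $\sin^22J$ and otherwise remains one, so each layer multiplies the expected size by $3-2\mu_2$. In the exceptional event the size is at most $16^m$. Hence
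\begin{equation}
\frac1{k^2}\sum_{i,j}\E F_{ij}(m)=-1+\frac2k\,e^{\lambda m}\left[1+O(2^{12m}/k)\right],\qquad\lambda=2\ln(3-2\mu_2)>0.
\end{equation}
Backward evolution uses the same $X$ and $X'$, with $f$ reversed by the double braids of Ref.~\cite{BB}.

To summarize, two charging layers and two braids per period produce the SYK ramp in all eight symmetry classes. This replaces a conjectured polylogarithmic depth by a constant one, and numerical evidence by an explicit formula with a controlled error. The analog gates must be reproducible, but their angles need no particular values.

Our result concerns ensemble averages up to times proportional to $\log k$, with constants that we have not optimized. It does not establish the approach to the plateau or the level-spacing distribution, and it leaves open what depth the original ensemble of Ref.~\cite{BB} requires. Our circuits are also far from the identity, so they do not describe the low-temperature regime studied there. Extending the time window is a natural next step: Eq.~\eqref{eq:integral} is exact for every $m$, but a different analysis is needed once $d$ becomes comparable to $k$.

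\end{document}
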